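\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,fullpage}

\newcommand{\A}{{\mathbb A}}
\newcommand{\Af}{{\mathbb A}_{\mathfrak f}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\W}{{\mathbb W}}
\newcommand{\X}{{\mathbb X}}
\newcommand{\J}{{\mathbb J}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\bs}{\backslash}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

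\begin{document}

\title{On products of Petersson norms for quaternionic unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a quaternion algebra over a totally real field, split at some real places and ramified at the others. We prove an algebraicity theorem for standard $L$-values of holomorphic forms on the hermitian and skew-hermitian groups over $B$, in every rank and level. The period is a product of two Petersson norms, taken on groups that are non-compact at complementary sets of places. We deduce that Shimura's period relation for complementary sets of places extends from Hilbert modular forms to Hilbert--Siegel forms of every degree.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
The periods of a motive over a totally real field $F$ break up according to the real places of $F$, and Petersson norms of arithmetic automorphic forms are expected to do the same. The first theorem of this kind is Shimura's~\cite{sh83}. Let $\Phi$ be a Hilbert eigenform, and let $f$, $f'$ be its transfers to two quaternion algebras that are split at complementary sets of real places. If the three forms are arithmetically normalized, then
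\begin{equation}\label{e:shimura}
\frac{\langle \Phi,\Phi\rangle}{\langle f,f\rangle\langle f',f'\rangle}\in\Qb .
\end{equation}
Shimura went on to conjecture a factorization with one period for each place. This was established, under suitable hypotheses, by Harris~\cite{ha93} and Yoshida~\cite{yo}; an integral version is studied by Ichino and Prasanna~\cite{ip}. For unitary groups of higher rank there are analogous results of Harris~\cite{ha97} and Lin~\cite{lin}.

The theory for unitary groups rests on the doubling method, which expresses standard $L$-values in terms of Petersson norms in every signature. The method also applies to Hilbert--Siegel modular forms; see Garrett~\cite{ga}, Shimura~\cite{sh00} and, for recent refinements, \cite{hpss,hk}. For groups over a quaternion algebra $B$ it was carried out by Bouganis and Jin~\cite{bj}, and over totally real fields by Jin~\cite{jin}. In these papers $B$ is split at every real place or ramified at every real place.

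This restriction excludes exactly the algebras that appear in~\eqref{e:shimura}, and it is inherent in the method. If $B$ is split at some real places and ramified at others, the doubled group has a factor $\Sp(n,n)$ or $\mathrm O(2n,2n)$. There is then no holomorphic Eisenstein series to pull back. The groups themselves are anisotropic, so their automorphic forms have no Fourier expansions either. To our knowledge, no algebraicity theorem for the standard $L$-values of these groups in general rank has appeared, nor any analogue of~\eqref{e:shimura} in general degree. We prove both.

\subsection{A brief overview of the groups}
Let $d=[F:\Q]$. Write $\Sigma^+$ for the set of real places where $B$ is split and $\Sigma^-$ for the set where it is ramified. \emph{Both sets are assumed non-empty throughout.} For $\epsilon=\pm1$, let $V$ be an $\epsilon$-hermitian space of rank $n$ over $B$ that is definite at the places of $\Sigma^{-\epsilon}$. Let $G$ be the identity component of its isometry group. Then
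$$
G(F\otimes\R)=
\begin{cases}
\Sp_{2n}(\R)^{\Sigma^+}\times\Sp(n)^{\Sigma^-}&\text{if }\epsilon=1,\\
\SO(2n)^{\Sigma^+}\times\SO^*(2n)^{\Sigma^-}&\text{if }\epsilon=-1,
\end{cases}
$$
and the arithmetic quotients are compact connected Shimura varieties. The standard $L$-function has degree $2n+1$ in the first case and $2n$ in the second. We put
$$\ell=n+1\quad\text{if }\epsilon=1,\qquad\qquad \ell=n\quad\text{if }\epsilon=-1 .$$

Now let $V'$ be a space of the same kind with the opposite sign $-\epsilon$, and with group $G'$. The groups $G$ and $G'$ form a dual pair, and at each real place exactly one of them is compact. After a normalization of signs we call $V'$ \emph{complementary} to $V$. We let $\chi$ be the discriminant character of $V'$ if $\epsilon=1$, and the trivial character if $\epsilon=-1$.

Holomorphic forms on $G$ have weights $k=(k_{v,1}\ge\dots\ge k_{v,n})_v$. Such a form is \emph{arithmetic} if its values at CM points are algebraic multiples of the appropriate CM period (Definition~\ref{d:arith}). All Petersson products are taken with respect to measures of total mass one.

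\subsection{The main result}
The simplest form of our result is the following.

\medskip
\noindent\textbf{Theorem~\ref{t:main}A.} \emph{Let $V'$ be complementary to $V$, of rank $n'\ge 2n+2$, and put $r=n'-\ell+1$. Suppose that $k_{v,n}\ge n'$ for all $v\in\Sigma^\epsilon$. Let $\sigma$ be an irreducible representation that occurs once among the holomorphic forms of weight $k$ on $G$. Then the holomorphic theta lift of $\sigma$ to $G'$ is non-zero, and both $\sigma$ and its lift are spanned by arithmetic forms. For all non-zero arithmetic forms $f$ in $\sigma$ and $f'$ in the lift,}
$$\frac{L^S(r,\sigma\times\chi)}{\pi^{d\ell r}\,\langle f,f\rangle\,\langle f',f'\rangle}\in\Qb^\times .$$
\medskip

Here $S$ is any sufficiently large finite set of places. Nothing is assumed about the level, the finite ramification of $B$, the weights at the compact places, or temperedness. Theorem~\ref{t:main} is more general in two ways. It allows any multiplicity, with Gram matrices in place of norms. It also applies to every $r\ge1$ at which the local theta integrals converge and neither they nor the $L$-value vanish.

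Evaluating the same $L$-value on the split group gives the period relation.

\medskip
\noindent\textbf{Theorem~\ref{t:period}A.} \emph{In Theorem~\ref{t:main}A take $\epsilon=1$. Let $\Phi$ be a Hilbert--Siegel cusp form of degree $n$ and scalar weight $(\kappa_v)$, with all $\kappa_v\ge n'$. Suppose that $\Phi$ has algebraic Fourier coefficients and has the Hecke eigenvalues of $\sigma$ at almost all places. Then, with $|\kappa|=\sum_v\kappa_v$,}
$$\frac{\pi^{n|\kappa|}\langle\Phi,\Phi\rangle}{\langle f,f\rangle\langle f',f'\rangle}\in\Qb^\times .$$
\medskip

For $\Phi$ of general type, Corollary~\ref{c:exist} produces $f$ and $f'$ for any $\Sigma^-$ of even cardinality, with $n'=n+1$. In that case the dimensions of the two compact Shimura varieties add up to that of the Hilbert--Siegel variety, just as in~\eqref{e:shimura}.

Here is the idea of the proof. The Eisenstein series on the doubled group is not holomorphic, but by the Siegel--Weil formula it is the Petersson product over $G'$ of two theta kernels. Since $G$ and $G'$ are never non-compact at the same place, the theta kernel can be taken holomorphic in both variables. We show that it is also arithmetic in both. At a CM point it is a sum of products of derivatives of unary theta series, and the resulting CM period splits into a factor for $\Sigma^+$ and a factor for $\Sigma^-$. It follows that the lift of $f$ is $\langle f,f\rangle$ times an arithmetic form, up to a power of $\pi$. The Rallis inner product formula then gives the theorem.

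\subsection{Further remarks}
Several of the ideas used here have a history. Arithmetic forms on smaller groups were obtained from Riemann theta functions by Kudla~\cite{ku79}. The principle that a theta lift, divided by a Petersson norm, is arithmetic goes back to Shimura~\cite{sh82}. Harris~\cite{ha93,ha99} developed it for unitary groups and combined it with the Rallis formula. Quaternionic dual pairs of ranks $1$ and $2$ are the main tool of~\cite{ip}. Comparing two formulas for one $L$-value is a familiar way to obtain period relations; see for instance~\cite{sh83,saha}.

We should also say what is not proved. Our relations hold up to $\Qb^\times$, and we do not treat the action of $\mathrm{Aut}(\C)$. We split $\langle\Phi,\Phi\rangle$ into two factors, but not into one factor for each place. The case $n'\ge 2n+2$ needs only Weil's original form of the Siegel--Weil formula; smaller $n'$ needs Yamana's extension. The endoscopic classification is used only in Corollary~\ref{c:exist}.

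\section{Notations and some basic results for holomorphic forms}

\subsection{Notations}
We regard $\Qb$ as a subfield of $\C$, and write $x\sim y$ if $x\in\Qb^\times y$. The group $\C^\times/\Qb^\times$ is uniquely divisible, so rational powers make sense in it. The adeles and finite adeles of $F$ are $\A$ and $\Af$. A bar denotes complex conjugation or the main involution of $B$. For a CM algebra $K$, we let $K^1$ be the torus defined by $t\bar t=1$.

An $\epsilon$-hermitian space is a right $B$-space $V$ of finite rank $n$ with a non-degenerate form satisfying $\langle xa,yb\rangle=\bar a\langle x,y\rangle b$ and $\langle y,x\rangle=\epsilon\overline{\langle x,y\rangle}$. Left spaces are treated symmetrically. Such a space has a signature at each $v\in\Sigma^{-\epsilon}$; for $\epsilon=-1$ this is the signature of the Morita equivalent quadratic space. We call $V$ \emph{admissible} if it is definite at all these places, and if $n\ge2$ in case $\epsilon=-1$.

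Let $V$ be admissible. The group $G$ is semisimple and anisotropic, and $G_\infty=G(F\otimes\R)$ is connected. Since $B$ is a division algebra, every isometry of $V$ over $F$ lies in $G(F)$~\cite{kn}. Put $[G]=G(F)\bs G(\A)$. We use the Haar measure on $G(\A)$ for which $[G]$ has volume $1$, and write $\langle f_1,f_2\rangle=\int_{[G]}f_1\overline{f_2}$. We factor the measure so that compact open subgroups of $G(F_v)$ have rational volume, and the group of integral points has volume $1$ for almost all $v$.

\subsection{Holomorphic forms}\label{s:hol}
Fix an orthogonal basis $e_1,\dots,e_n$ of $V$ and put $a_i=\langle e_i,e_i\rangle$. Choose CM quadratic extensions $K_i\subset B$ of $F$ with $a_i\in K_i$. If $\epsilon=1$, any will do. If $\epsilon=-1$, then $K_i=F(a_i)$, which is a CM field because $V$ is admissible. The torus $T=\prod_iK_i^1$ acts by $e_i\mapsto e_it_i$, and is a maximal torus of $G$.

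For $v\in\Sigma^\epsilon$ there are exactly two elements $\pm J_v$ of $T(F_v)$ such that $J_v^2=-1$ and the $(-\epsilon)$-hermitian form $\langle x,J_vy\rangle$ is definite. We fix one. The centralizer $K_\infty$ of the $J_v$ is a maximal compact subgroup of $G_\infty$. For each real place $v$ choose an embedding $\tau_{v,i}:K_i\to\C$ above $v$, subject to $\tau_{v,i}(J_v)=\sqrt{-1}$ when $v\in\Sigma^\epsilon$. We view $\tau_{v,i}$ as a character of the $i$-th factor of $T_\infty$, written additively, so that $\bar\tau_{v,i}=-\tau_{v,i}$.

Let $\n$ be the sum of the root spaces for the following roots, where $i<j$:
$$\tau_{v,i}-\tau_{v,j}\ \ (\text{all }v),\qquad -\tau_{v,i}-\tau_{v,j}\ \ (v\in\Sigma^\epsilon),\qquad \tau_{v,i}+\tau_{v,j}\ \ (v\in\Sigma^{-\epsilon}).$$
If $\epsilon=1$ we also allow $i=j$ in the last two families. Then $\n$ is the nilradical of a Borel subalgebra, and it is defined over $\Qb$.

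For a character $k=\sum k_{v,i}\tau_{v,i}$, let $S_k(G)$ be the space of automorphic forms $f$ on $G(\A)$ that have weight $k$ under right translation by $T_\infty$ and satisfy $\n f=0$. These are the highest weight components of the usual vector valued holomorphic forms. We assume that $S_k(G)\neq0$, so that $k$ is dominant for $K_\infty$.

Every non-zero $f\in S_k(G)$ generates under $G_\infty$ the same irreducible unitary representation $D_k$. Let $m_k$ be the matrix coefficient of its unit extreme vector. Then
\begin{equation}\label{e:mk}
\langle g f_1,f_2\rangle=m_k(g)\langle f_1,f_2\rangle\qquad (g\in G_\infty,\ f_1,f_2\in S_k(G)).
\end{equation}
The space $S_k(G)$ is an admissible unitary representation of $G(\Af)$, hence semisimple. For an irreducible constituent $\sigma=\otimes_v\sigma_v$, we write $S_k(G)[\sigma]$ for the isotypic component.

\begin{lemma}\label{l:formal}
If $k_{v,n}\ge\ell$ for all $v\in\Sigma^\epsilon$, then $\int_{G_\infty}|m_k(g)|^2dg$ is a positive rational number.
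\end{lemma}
\begin{proof}
The hypothesis puts $D_k$ in the holomorphic discrete series, so the integral is the inverse of the formal degree. The quotient of $[G]$ by a small compact open subgroup is a finite union of spaces $\Gamma\bs G_\infty$, where the $\Gamma$ are commensurable torsion-free cocompact lattices. By our choice of measures, each of these spaces has rational volume. The product of this volume and the formal degree is an index, hence an integer~\cite{as}.
\end{proof}

\subsection{Arithmetic forms}
For a CM field $K$, let $I_K$ be the $\Q$-vector space with basis the embeddings $K\to\C$. Shimura's period symbol is a bilinear map $p_K:I_K\times I_K\to\C^\times/\Qb^\times$. By~\cite[Theorem 32.5]{sh98} it satisfies
\begin{gather}
p_K(\bar\xi,\eta)=p_K(\xi,\bar\eta)=p_K(\xi,\eta)^{-1},\label{e:p1}\\
p_L(\xi,\mathrm{Inf}\,\eta)=p_K(\xi|_K,\eta)\qquad(K\subset L,\ \xi\in I_L,\ \eta\in I_K).\label{e:p2}
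\end{gather}
Here $\mathrm{Inf}$ sends an embedding of $K$ to the sum of its extensions to $L$.

Put $\eta_i=\sum_{v\in\Sigma^\epsilon}\tau_{v,i}\in I_{K_i}$. Define a homomorphism $\Omega$ from the rational characters of $T_\infty$ to $\C^\times/\Qb^\times$ by
\begin{equation}\label{e:omega}
\Omega(\tau_{v,i})=\begin{cases}\pi^{1/2}\,p_{K_i}(\tau_{v,i},\eta_i)&\text{if }v\in\Sigma^\epsilon,\\ p_{K_i}(\tau_{v,i},\eta_i)&\text{if }v\in\Sigma^{-\epsilon}.\end{cases}
\end{equation}
By~\eqref{e:p1}, the second formula remains true with $\bar\tau_{v,i}$ in place of $\tau_{v,i}$.

\begin{definition}\label{d:arith}
A form $f\in S_k(G)$ is \emph{arithmetic} if $f(g)\in\Qb\,\Omega(k)$ for all $g\in G(\Af)$.
\end{definition}

\begin{remark}
This is the usual criterion for rationality by CM values; see~\cite{sh79,ha86} for its relation with canonical models, which we do not need. For $\Sp_{2n}$ and scalar weight $\kappa$, the same definition says that $\pi^{-n|\kappa|/2}f$ has algebraic Fourier coefficients. This accounts for the power of $\pi$ in Theorem~\ref{t:period}A.
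\end{remark}

\begin{lemma}\label{l:basic}
A form in $S_k(G)$ is determined by its restriction to $G(\Af)$. Arithmetic forms that are linearly independent over $\Qb$ are linearly independent over $\C$. In particular, an arithmetic form in the complex span of a set of arithmetic forms lies in their $\Qb$-span.
\end{lemma}
\begin{proof}
The first statement holds because $G(F)$ is dense in $G_\infty$. After dividing by $\Omega(k)$, the others are statements of linear algebra about $\Qb$-valued functions on the set $G(\Af)$.
\end{proof}

\section{Theta kernels and arithmeticity}

\subsection{The Weil representation}\label{s:weil}
Let $V'$ be an admissible $(-\epsilon)$-hermitian left $B$-space of rank $n'$. The objects attached to it carry a prime. The space $\W=V\otimes_BV'$ has dimension $4nn'$ over $F$, and carries the symplectic form
$$(x_1\otimes y_1,\ x_2\otimes y_2)\longmapsto\tr_{B/F}\big(\langle x_1,x_2\rangle\overline{\langle y_1,y_2\rangle}\big).$$
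Let $\psi$ be the standard additive character of $\A/F$, equal to $e^{2\pi\sqrt{-1}x}$ at each real place. Kudla's splitting~\cite{ku94} gives a Weil representation $\omega$ of $G(\A)\times G'(\A)$.

Define a complex structure $\J$ on $\W\otimes_\Q\R$ by
$$\J_v=J_v\otimes1\quad(v\in\Sigma^\epsilon),\qquad\qquad\J_v=1\otimes J'_v\quad(v\in\Sigma^{-\epsilon}).$$
The symmetric form attached to $\J_v$ is a tensor product of two definite forms, so it is definite. Hence the weights of the one-parameter group $\exp(t\J_v)$ in the Weil representation all have the same sign.

\begin{definition}
We say that $V'$, with its chosen $J'_v$, is \emph{complementary} to $V$ if these weights are positive at every real place.
\end{definition}

This can always be arranged, by scaling the form on $V'$ by an element of $F^\times$ and then choosing the signs of the $J'_v$. We assume it from now on.

We next choose a model of $\omega$ adapted to $T\times T'$. The space $\W$ is the orthogonal sum of the subspaces $e_iB\otimes e'_j\cong B$, on which the form is $\tr(\bar x\,a_i\,y\,\overline{a'_j})$. The \'etale algebra $K_i\otimes_FK'_j$ acts on this subspace by $(\alpha\otimes\beta)x=\alpha x\beta$. The action is faithful because $B\otimes B^{\mathrm{op}}=\mathrm{End}_F(B)$, so by dimension the module is free of rank one. Since $a_i\in K_i$ and $a'_j\in K'_j$, the adjoint of $\alpha\otimes\beta$ is $\bar\alpha\otimes\bar\beta$.

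The algebra $K_i\otimes_FK'_j$ is a CM field or a product of two. Thus $\W$ is an orthogonal sum of lines over CM fields $L$, one for each factor of each $K_i\otimes_FK'_j$. If $E$ is the maximal real subfield of $L$, the form on such a line is the trace of an alternating $E$-bilinear form. A symplectic basis identifies the line with $E^2$, and $L^1$ with a torus of $\SL_2(E)$. These bases give a polarization of $\W$ with Lagrangian $\X=\bigoplus_LE$. We have
$$N:=\dim_\Q\X=2nn'd .$$
We realize $\omega$ on the Schwartz space $\mathcal S(\X(\A))$. The $L^2$ product $(\ ,\ )$ is taken for Lebesgue measure at infinity, in the coordinates given by the real embeddings of the fields $E$, and for measures with rational volumes at the finite places. We put $\Theta(\phi)=\sum_{x\in\X}\phi(x)$.

\begin{lemma}\label{l:finite}
For finite $v$, the group $G(F_v)\times G'(F_v)$ preserves the $\Qb$-valued functions in $\mathcal S(\X(F_v))$.
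\end{lemma}
\begin{proof}
The standard generators of the symplectic group act, up to scalars, by operators that preserve these functions. So the same is true of every element. The scalars define a homomorphism from $G(F_v)\times G'(F_v)$ to the torsion-free group $\C^\times/\Qb^\times$. It is trivial, because a semisimple $p$-adic group has finite abelianization.
\end{proof}

\subsection{Values at a CM point}
Consider one summand $L\cong E^2$. Let $\iota$ run over the real embeddings of $E$, and let $z=(z_\iota)$ be the fixed point of $L^1$ in the product of upper half planes. Its coordinates are algebraic. For a tuple $a=(a_\iota)$ of non-negative integers put
$$h_a(x)=\prod_\iota H_{a_\iota}\big(\sqrt{2\pi\,\mathrm{Im}\,z_\iota}\;x_\iota\big)\,e^{\pi\sqrt{-1}\,z_\iota x_\iota^2},$$
where $H_m$ is the $m$-th Hermite polynomial. These are the eigenfunctions of the harmonic oscillator. Under the Lie algebra of $L^1_\infty$, the function $h_a$ has weight $\sum_\iota(a_\iota+\frac12)\tau_\iota$. Here $\tau_\iota$ extends $\iota$, and $\Psi=\sum_\iota\tau_\iota$ is the CM type of $z$ or its conjugate. By~\eqref{e:p1}, it makes no difference below which of the two it is.

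We use the following theorem of Shimura (\cite[Main Theorem I]{sh75}, with the periods identified in~\cite[\S32]{sh98}). Let $\phi$ be a Hilbert modular form over $E$ of integral weight $(w_\iota)$ with algebraic Fourier coefficients. Let $\delta^b$ be the Maass--Shimura operator of order $b=(b_\iota)$, obtained by iterating the operators
$$\delta_\iota=\frac1{2\pi\sqrt{-1}}\Big(\frac{\partial}{\partial z_\iota}+\frac{w_\iota}{z_\iota-\bar z_\iota}\Big).$$
Then
\begin{equation}\label{e:cm}
(\delta^b\phi)(z)\in\Qb\cdot p_L\Big(\sum_\iota(w_\iota+2b_\iota)\tau_\iota,\ \Psi\Big).
\end{equation}

\begin{lemma}\label{l:unary}
For every $\Qb$-valued Schwartz function $\varphi$ on the finite adeles of $E$,
$$\sum_{x\in E}h_a(x)\varphi(x)\ \in\ \Qb\cdot\pi^{-[E:\Q]/4}\prod_\iota\big(\pi^{1/2}p_L(\tau_\iota,\Psi)\big)^{a_\iota+1/2}.$$
\end{lemma}
\begin{proof}
Write $a=e+2b$ with $e_\iota\in\{0,1\}$. The series
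$$\vartheta(Z)=\sum_{x\in E}\varphi(x)\prod_\iota x_\iota^{e_\iota}e^{\pi\sqrt{-1}Z_\iota x_\iota^2}$$
is a Hilbert modular form of weight $(e_\iota+\frac12)$ with algebraic Fourier coefficients. The recursion for Hermite polynomials shows that the sum in the lemma is an algebraic multiple of $\pi^{\sum a_\iota/2}(\delta^b\vartheta)(z)$. So it suffices to prove~\eqref{e:cm} for $\vartheta$.

Let $\vartheta_0$ be the series of the same kind with $e=0$ and with $\varphi$ the characteristic function of $M\widehat{\mathcal O}_E$. It tends to $1$ as the integer $M$ grows, so we may assume that $\vartheta_0(z)\ne0$. Formula~\eqref{e:cm} applies to $\vartheta_0^2$ and to $\vartheta_0\vartheta$, which have integral weight. The case $b=0$ gives $\vartheta_0(z)\sim p_L(\frac12\Psi,\Psi)$. The operators $\delta_\iota$ obey the Leibniz rule. Induction on $b$ therefore gives~\eqref{e:cm} first for $\vartheta_0$ and then for $\vartheta$.
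\end{proof}

Return to $\W$. Let $\mathcal F\subset\mathcal S(\X\otimes\R)$ be the $\Qb$-span of the products, over all summands, of functions $h_a$. It consists of a fixed Gaussian multiplied by the polynomials over $\Qb$ in the variables $\sqrt\pi\,x_\iota$. Hence $(u,u)$ is algebraic for $u\in\mathcal F$. In these variables, the $\Qb$-points of the symplectic Lie algebra act by polynomial differential operators with algebraic coefficients. So they preserve $\mathcal F$.

\begin{proposition}\label{p:value}
Let $u\in\mathcal F$ have weight $(k,k')$ under $T_\infty\times T'_\infty$, and let $\varphi\in\mathcal S(\X(\Af))$ be $\Qb$-valued. Then
$$\Theta(u\otimes\varphi)\in\Qb\cdot\pi^{-N/4}\,\Omega(k)\,\Omega'(k').$$
\end{proposition}
\begin{proof}
Let $L$ be a factor of $K_i\otimes K'_j$. Since $V'$ is complementary, the CM type $\Psi$ of $L$ consists of the embeddings $\tau$ with $\tau(\J)=\sqrt{-1}$. Above $\Sigma^\epsilon$ this means that $\tau|_{K_i}$ occurs in $\eta_i$. Above $\Sigma^{-\epsilon}$ it means that $\tau|_{K'_j}$ occurs in $\eta'_j$. Therefore
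$$\Psi=\mathrm{Inf}\,\eta_i+\mathrm{Inf}\,\eta'_j .$$
For $\tau$ in $\Psi$, equations~\eqref{e:p2} and~\eqref{e:omega} now give
\begin{equation}\label{e:split}
\pi^{1/2}p_L(\tau,\Psi)=\pi^{1/2}\,p_{K_i}(\tau|_{K_i},\eta_i)\,p_{K'_j}(\tau|_{K'_j},\eta'_j)=\Omega(\tau|_{K_i})\,\Omega'(\tau|_{K'_j}).
\end{equation}
Indeed, exactly one of the two factors on the right contains $\pi^{1/2}$.

The torus $T\times T'$ maps to $L^1$ by $(t,t')\mapsto t_i\otimes t'_j$. So a product of Hermite functions with indices $(a_\tau)$ has weight
$$\sum_\tau(a_\tau+\tfrac12)\,\big(\tau|_{K_i},\ \tau|_{K'_j}\big),$$
where $\tau$ runs over the CM types of all the summands. The vector $u$ is a $\Qb$-combination of such products of weight $(k,k')$. The function $\varphi$ is a finite sum of products of $\Qb$-valued functions on the summands. The proposition follows by multiplying the relations of Lemma~\ref{l:unary} and using~\eqref{e:split}.
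\end{proof}

\subsection{The holomorphic kernel}

\begin{lemma}\label{l:joint}
Suppose that $n'\ge n$ and that $k_{v,n}\ge n'$ for all $v\in\Sigma^\epsilon$. Then there are a character $k'$ of $T'_\infty$ and a non-zero $u\in\mathcal F$ of weight $(k,k')$ with $\n u=\n'u=0$.
\end{lemma}
\begin{proof}
The conditions on $u$ are linear equations over $\Qb$, so it suffices to solve them in $\mathcal F\otimes\C$. There we use the classical joint highest weight vectors; cf.~\cite{kv}. At a real place $v$, the Fock model is a polynomial ring in $2nn'$ variables $y^\pm_{ij}$.

If $v\in\Sigma^\epsilon$, the variables have weights $\tau_{v,i}\pm\tau'_{v,j}$ and the constant $1$ has weight $n'\sum_i\tau_{v,i}$. If $v\in\Sigma^{-\epsilon}$, the variables have weights $\pm\tau_{v,i}+\tau'_{v,j}$ and the constant has weight $n\sum_j\tau'_{v,j}$. The non-compact root vectors in $\n$ and $\n'$ act by sums of operators $\partial^2/\partial y^+\partial y^-$, and the compact ones by raising operators. All of them kill any product of leading principal minors of the $n\times n'$ matrix $(y^+_{ij})$.

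As $n'\ge n$, these products realize all the weights with $k_{v,1}\ge\dots\ge k_{v,n}\ge n'$ in the first case. They realize all those with $k_{v,1}\ge\dots\ge k_{v,n}\ge0$ in the second. The only remaining dominant weights are those of $\SO(2n)$ with $k_{v,n}<0$. For these, apply the reflection in $\mathrm O(2n)$ that changes the sign of $\tau_{v,n}$; it normalizes $\n$.
\end{proof}

Fix such a $u$. For $\varphi\in\mathcal S(\X(\Af))$ define
$$\theta_\varphi(g,g')=\Theta\big(\omega(g,g')(u\otimes\varphi)\big).$$
This function is invariant under a compact open subgroup, and lies in $S_k(G)$ and $S_{k'}(G')$ in the respective variables. By admissibility it belongs to $S_k(G)\otimes S_{k'}(G')$.

Let $\mathcal T\subset S_k(G)$ be the span of the forms $\theta_\varphi(\cdot,g')$, for all $\varphi$ and all $g'\in G'(\Af)$. It is stable under $G(\Af)$. Let $\mathcal T_0$ be the $\Qb$-space of arithmetic forms in $\mathcal T$.

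\begin{proposition}\label{p:kernel}
We have $\mathcal T=\mathcal T_0\otimes_{\Qb}\C$. If $\varphi$ is $\Qb$-valued, then $\pi^{N/4}\theta_\varphi$ is a finite sum of products $f\otimes f'$, with $f\in\mathcal T_0$ and with $f'\in S_{k'}(G')$ arithmetic.
\end{proposition}
\begin{proof}
Fix representatives in $\C^\times$ for $\Omega(k)$ and $\Omega'(k')$. For $\Qb$-valued $\varphi$ put
$$\rho=\frac{\pi^{N/4}\,\theta_\varphi}{\Omega(k)\Omega'(k')}.$$
By Lemma~\ref{l:finite} and Proposition~\ref{p:value}, $\rho$ is $\Qb$-valued on $G(\Af)\times G'(\Af)$. So for finite adelic $g$ and $g'$, the forms $\Omega(k)\rho(\cdot,g')$ and $\Omega'(k')\rho(g,\cdot)$ are arithmetic. With Lemma~\ref{l:basic}, this gives the first statement.

The kernel $\rho$ has finite rank. Choose finite adelic points $g_s$, $g'_t$ such that the matrix $(\rho(g_s,g'_t))$ is invertible and as large as possible. Let $(c_{ts})$ be its inverse, which has algebraic entries. Then
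$$\rho(g,g')=\sum_{s,t}\rho(g,g'_t)\,c_{ts}\,\rho(g_s,g').$$
This holds at finite adelic points by maximality, and then everywhere by Lemma~\ref{l:basic}. The second statement follows.
\end{proof}

\section{Theta lifts and their inner products}

From now on we assume that
$$r:=n'-\ell+1\ \ge\ 1.$$
If $\epsilon=1$, the character $\chi$ is the product of the quadratic characters of the CM extensions $K'_j/F$. Hence $\chi_v(-1)=(-1)^{n'}=(-1)^{r+n}$ at every real place.

For $f\in S_k(G)$, the theta lift $\theta_\varphi(f)\in S_{k'}(G')$ is defined by
$$\theta_\varphi(f)(g')=\langle\theta_\varphi(\cdot,g'),f\rangle .$$
We let $\theta(\sigma)$ be the span of all $\theta_\varphi(f)$ with $f\in S_k(G)[\sigma]$.

\subsection{The doubling method}\label{s:doubling}
We recall three known results. They concern the Siegel Eisenstein series on the isometry group of $V\oplus(-V)$. Since $V$ is anisotropic, the maximal isotropic subspaces of this space are the graphs of the elements of $G(F)$. So for $\phi_i=u\otimes\varphi_i$, the Eisenstein series attached to $\phi_1\otimes\overline{\phi_2}$ restricts to $G\times G$ as
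$$\mathcal E(g_1,g_2;s)=\sum_{\gamma\in G(F)}\big(\omega(g_2^{-1}\gamma g_1)\phi_1,\phi_2\big)\,\Delta(g_2^{-1}\gamma g_1)^s ;$$
cf.~\cite{li}. We have shifted $s$ so that the Siegel--Weil point is $s=0$. The function $\Delta=\prod_v\Delta_v$ is the absolute value of the reduced norm of the Levi component in the Iwasawa decomposition. Each $\Delta_v$ is positive and bounded. For finite $v$, with residue field of order $q_v$, it takes values in $q_v^\Z$ and has compact open fibres.

\smallskip
\noindent(D1) \emph{The Siegel--Weil formula.} The function $\mathcal E$ is meromorphic in $s$ and holomorphic at $s=0$. For a constant $c\in\Qb^\times$,
$$\int_{[G']}\theta_{\varphi_1}(g_1,g')\,\overline{\theta_{\varphi_2}(g_2,g')}\,dg'=c\,\mathcal E(g_1,g_2;0).$$
If $n'\ge2n+2$, the series converges absolutely and locally uniformly at $s=0$, and the formula is due to Weil~\cite{weil}. For the remaining $r\ge1$ it is due to Yamana~\cite{ya13}.\footnote{Two comments are in order when $V'$ is skew-hermitian; both use $n'>n$. First, the formula is usually stated for the full isometry group of $V'$. The sign characters of the local orthogonal groups do not occur in the Weil representation of the doubled pair~\cite[Appendix]{ra84}, so the integral over $[G']$ is the same. Second, $V'$ need not be determined by its localizations, but no sum over locally isometric spaces is required. By the Hasse principle for isotropy in rank at least $3$~\cite{kn}, these spaces represent the same non-degenerate forms of rank $n$. The Tamagawa numbers involved all equal $2$. So their theta integrals have the same non-singular Fourier coefficients, and in this range those coefficients determine the theta integral.}

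\smallskip
Fix invariant inner products on the $\sigma_v$. For finite $v$ put
$$Z_v(s)=\int_{G(F_v)}(\omega(g)\varphi_{1,v},\varphi_{2,v})\,\overline{(\sigma_v(g)w_{1,v},w_{2,v})}\,\Delta_v(g)^s\,dg ,\qquad w_{i,v}\in\sigma_v .$$

\noindent(D2) \emph{Rationality.} The integral $Z_v(s)$ converges for large $\mathrm{Re}\,s$, and is a rational function of $q_v^{-s}$~\cite{psr,lr,ya14}. (For a special orthogonal group, apply this to the representation induced to the orthogonal group.)

\smallskip
\noindent(D3) \emph{The unramified calculation.} For almost all $v$, and for unramified vectors of norm one,
$$Z_v(s)=\frac{L_v(s+r,\sigma\times\chi)}{b_v(s)},\qquad b_v(s)=L_v(s+r+n,\chi)^{\ell-n}\prod_{i=0}^{n-1}\zeta_{F,v}(2s+2r+2i);$$
see~\cite{psr,li,lr}. The partial $L$-function $L^S(s,\sigma\times\chi)$ is meromorphic on $\C$~\cite{ya14}.

\smallskip
The letter $S$ always denotes a finite set of places that contains the real places and outside which (D3) applies.

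\subsection{Liftable representations}

\begin{definition}\label{d:lift}
An irreducible constituent $\sigma$ of $S_k(G)$ is \emph{liftable to $V'$} if:
\begin{enumerate}
\item $k_{v,n}\ge n'$ for all $v\in\Sigma^\epsilon$;
\item for each finite $v$, the integrals $Z_v(0)$ converge absolutely and are not all zero;
\item $L^S(s,\sigma\times\chi)$ does not vanish at $s=r$.
\end{enumerate}
\end{definition}

Given (ii), the unramified local $L$-factors are finite at $s=r$, so (iii) does not depend on $S$.

\begin{proposition}\label{p:stable}
If $n'\ge2n+2$, conditions {\rm(ii)} and {\rm(iii)} hold for every $\sigma$.
\end{proposition}
\begin{proof}
The series $\mathcal E$ converges absolutely at $s=0$, and $[G]$ is compact. So the matrix coefficients $(\omega(g)\phi_1,\phi_2)$ are integrable over $G(\A)$. Those of $\sigma$ are bounded, which gives the convergence in (ii).

For $v\notin S$, let $A_v\ge1$ be the $L^1$-norm of the unramified matrix coefficient of $\omega$. Then $\prod A_v<\infty$, and the unramified integral satisfies $|Z_v(0)-1|\le A_v-1$. Hence $\prod_{v\notin S}Z_v(0)$ converges absolutely. Its factors are non-zero by (D3). This proves (iii).

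Finally, let $v$ be any finite place. An anisotropic form over a quaternion division algebra over $F_v$ has rank at most $3$, and an anisotropic quadratic form has dimension at most $4$. Since $n'\ge 2n+2$, it follows that $V'_v$ contains a totally isotropic free $B_v$-submodule of rank $n$. In the corresponding mixed model, the restriction of $\omega$ to $G(F_v)$ is $\mathcal S(V_v^n)\otimes\omega_0$, with the linear action on the first factor.

Take non-zero vectors $\varphi_0\in\omega_0$ and $w\in\sigma_v$, and a compact open subgroup $U$ fixing both. The group $G(F_v)$ acts freely and properly on the open set of bases in $V_v^n$. So some compact open neighbourhood $\mathcal O$ of a basis satisfies $g\mathcal O\cap\mathcal O=\emptyset$ for all $g\notin U$. For the vectors $1_{\mathcal O}\otimes\varphi_0$ and $w$, the integrand of $Z_v(0)$ is non-negative, and it is positive near $g=1$.
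\end{proof}

For small $r$ we have the following supplement.

\begin{proposition}\label{p:small}
Let $\epsilon=1$, let $B$ be split at all finite places, and let all the $\sigma_v$ be tempered. Let $r\ge1$ satisfy $r+n\le k_{v,n}$ for all $v\in\Sigma^+$. Let $\chi$ be a Hecke character with $\chi^2=1$ and with $\chi_v(-1)=(-1)^{r+n}$ at all real places. If $r=1$, assume that $L^S(s,\sigma\times\chi)$ does not vanish at $s=1$. Then $\sigma$ is liftable to some complementary space of rank $n'=r+n$ and character $\chi$.
\end{proposition}
\begin{proof}
For $r\ge2$, condition (iii) holds because the Euler product converges.

Let $v$ be finite. Consider the Cartan double coset of $\mathrm{diag}(t,t^{-1})$ in $\Sp_{2n}(F_v)$, where $|t_1|\le\dots\le|t_n|\le1$, and put $D=\prod_i|t_i|^{n+1-i}$. The double coset has volume $O(D^{-2})$. On it, the coefficients of $\sigma_v$ are $O(D)$ up to logarithms, and those of $\omega$ are $O(\prod_i|t_i|^{n'})$. As $n'>n$, the integrals $Z_v(0)$ converge absolutely.

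There are two quadratic spaces over $F_v$ of dimension $2n'$ and character $\chi_v$. Their Siegel--Weil sections together span the whole degenerate principal series at our point~\cite{kr}. The restrictions of this series to $G(F_v)\times1$ include all of $C_c^\infty(G(F_v))$. So (ii) holds at $v$ for at least one of the two spaces, say $U_v$. By (D3), we may take for $U_v$ the space with a self-dual lattice when $v$ is outside a finite set $S_0$.

It remains to find a global space with these localizations. Let $K'_1$ be a CM quadratic extension of $F$ in which no place of $S_0$ splits, and let $\chi_1$ be its character. Let $K'_2$ be the CM extension with character $\chi\chi_1^{n'-1}$, and put $K'_j=K'_1$ for $j>2$. These fields embed in $B$. Let $V'$ be diagonal, with entries non-zero elements $a'_j\in K'_j$ of trace zero. Scale the entries so that $V'$ is complementary to $V$. Its character is $\chi$.

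The localization of $V'$ differs from $U_v$ at finitely many finite places. At each of these, $K'_1$ or $K'_2$ is non-split; for otherwise $v\notin S_0$ and both spaces are split. Replacing $a'_j$ by $\lambda a'_j$ changes the Hasse invariant exactly where $\lambda$ is not a local norm from $K'_j$. By class field theory, these places can be any set of even cardinality on which $K'_j$ is non-split. We use a place of $\Sigma^-$ to correct the parity, as the sign of $\lambda$ there does not affect the space. Rescaling $a'_1$ and $a'_2$ in this way gives the required $V'$.
\end{proof}

\subsection{The Rallis inner product formula}
For $G(\Af)$-maps $j_1,j_2:\sigma\to S_k(G)$, define $P(j_1,j_2)$ by
$$\langle j_1w_1,j_2w_2\rangle=P(j_1,j_2)\,(w_1,w_2).$$
This is a positive definite hermitian form on the multiplicity space. The next statement is the formula of Rallis~\cite{ra87,li} in our setting.

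\begin{proposition}\label{p:rallis}
Let $\sigma$ be liftable to $V'$. Then $L^S(r,\sigma\times\chi)$ is finite and non-zero. There is a constant $c'\in\Qb^\times$ such that, for pure tensors $w_i$, $\varphi_i$ that are the unramified unit vectors outside $S$,
$$\big\langle\theta_{\varphi_1}(j_1w_1),\theta_{\varphi_2}(j_2w_2)\big\rangle=c'\;\overline{P(j_1,j_2)}\;\frac{L^S(r,\sigma\times\chi)}{b^S(0)}\prod_{v\in S,\ v<\infty}Z_v(0).$$
\end{proposition}
\begin{proof}
Put $f_i=j_iw_i$. By (D1), the left side is $c$ times the value at $s=0$ of
$$\int_{[G]\times[G]}\mathcal E(g_1,g_2;s)\,\overline{f_1(g_1)}f_2(g_2)\,dg_1\,dg_2 .$$
For large $\mathrm{Re}\,s$ this unfolds to $\int_{G(\A)}(\omega(g)\phi_1,\phi_2)\overline{\langle gf_1,f_2\rangle}\Delta(g)^s\,dg$. The vector $u$ has weight $k$ and is killed by $\n$. It therefore generates $D_k$, and $(\omega(g)u,u)=m_k(g)(u,u)$. By~\eqref{e:mk} and (D3), the integral equals
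$$\overline{P(j_1,j_2)}\cdot(u,u)\int_{G_\infty}|m_k|^2\Delta_\infty^s\,dg\cdot\frac{L^S(s+r,\sigma\times\chi)}{b^S(s)}\prod_{v\in S,\ v<\infty}Z_v(s).$$
Since the $\Delta_v$ are bounded, the local integrals are holomorphic for $\mathrm{Re}\,s>0$ and continuous for $\mathrm{Re}\,s\ge0$. We can choose data for which none of them vanishes at $s=0$. Hence the $L$-function has no pole at $r$. Now let $s\to0$ and apply Lemma~\ref{l:formal}.
\end{proof}

\begin{lemma}\label{l:local}
Let $v$ be finite. Suppose that $\sigma_v$ has a model $\sigma_{0,v}$ over $\Qb$, and that the integrals $Z_v(0)$ converge absolutely. The inner product on $\sigma_v$ can be scaled to be $\Qb$-valued on $\sigma_{0,v}$. With this scaling, $Z_v(0)$ is algebraic whenever $w_{i,v}\in\sigma_{0,v}$ and the $\varphi_{i,v}$ are $\Qb$-valued.
\end{lemma}
\begin{proof}
The complex conjugate and the contragredient of $\sigma_{0,v}$ are isomorphic over $\C$, hence over $\Qb$. The invariant sesquilinear form is unique up to a scalar. This gives the first statement.

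By Lemma~\ref{l:finite}, the integrand of $Z_v(0)$ is locally constant and $\Qb$-valued. Integrating over the fibres of $\Delta_v$, we find that $Z_v(s)$ is a Laurent series in $q_v^{-s}$ with algebraic coefficients. By (D2) it is a rational function, and so a rational function over $\Qb$. The series converges absolutely at $q_v^{-s}=1$. By Abel's theorem its sum is the value of that rational function at $1$.
\end{proof}

\section{Products of Petersson norms and special $L$-values}

\subsection{The main result}
Recall that $V$ is an admissible $\epsilon$-hermitian space of rank $n$, and that $V'$ is a complementary space of rank $n'=r+\ell-1$, where $r\ge1$.

\begin{theorem}\label{t:main}
Let $\sigma$ occur in $S_k(G)$ with multiplicity $\mu\ge1$, and let it be liftable to $V'$. Put
$$\Lambda=\pi^{-d\ell r}L^S(r,\sigma\times\chi)\in\C^\times.$$
\begin{enumerate}
\item The spaces $S_k(G)[\sigma]$ and $\theta(\sigma)$ are non-zero and are spanned by arithmetic forms.
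\item If $\mu=1$, then for all non-zero arithmetic $f\in S_k(G)[\sigma]$ and $f'\in\theta(\sigma)$,
$$\langle f,f\rangle\,\langle f',f'\rangle\sim\Lambda .$$
\item In general, there are arithmetic forms $f_1,\dots,f_\mu$ generating $S_k(G)[\sigma]$, arithmetic forms $f'_1,\dots,f'_\mu$ in $\theta(\sigma)$, and $\alpha\in\Qb^\times$, such that
$$\big(\langle f'_a,f'_b\rangle\big)_{a,b}\cdot\big(\langle f_a,f_b\rangle\big)_{a,b}^{\,t}=\alpha\Lambda\cdot I_\mu .$$
\end{enumerate}
\end{theorem}

Theorem~\ref{t:main}A follows from this and Proposition~\ref{p:stable}. In the situation of Proposition~\ref{p:small}, the theorem applies to every $r$ and $\chi$ allowed there.

\begin{theorem}\label{t:period}
In Theorem~\ref{t:main}, let $\epsilon=1$ and $\mu=1$. Let $\Phi$ be a non-zero Hilbert--Siegel cusp form of degree $n$ and scalar weight $\kappa$, with $\kappa_v\ge n'$ and $\kappa_v>\frac{3n}2+1$ for all $v$. Suppose that $\Phi$ has algebraic Fourier coefficients, and has the Hecke eigenvalues of $\sigma$ at almost all places. Then for all non-zero arithmetic $f\in S_k(G)[\sigma]$ and $f'\in\theta(\sigma)$,
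$$\pi^{n|\kappa|}\langle\Phi,\Phi\rangle\sim\langle f,f\rangle\,\langle f',f'\rangle .$$
\end{theorem}

\begin{remark}
In particular, in this situation $\langle f',f'\rangle$ is independent of $V'$ up to $\Qb^\times$. This is a relation between periods on Shimura varieties of different dimensions.
\end{remark}

\subsection{Special value results for the split case}
The theorem of Siegel and Klingen, with the functional equation, gives $L^S(m,\xi)\sim\pi^{dm}$. Here $m\ge2$, and $\xi$ is a Hecke character of finite order with $\xi_v(-1)=(-1)^m$ at all real places. It applies to every factor of $b^S(0)$. Thus $b^S(0)\sim\pi^{d\beta}$, where
$$\beta=(\ell-n)(r+n)+2nr+n(n-1)=\ell r+nn' .$$
Since $N=2nn'd$, we obtain
\begin{equation}\label{e:power}
\pi^{N/2}\,\frac{L^S(r,\sigma\times\chi)}{b^S(0)}\sim\Lambda .
\end{equation}

We also need a case of~\cite[Theorem 28.8]{sh00}. The variable used there is $s+n$ in our normalization. Note that $F\ne\Q$.

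\begin{theorem}[Shimura]\label{t:shimura}
Let $\Phi$ be a Hilbert--Siegel cusp form of degree $n$ and integral scalar weight $\kappa$, with all $\kappa_v>\frac{3n}2+1$. Suppose that $\Phi$ is a Hecke eigenform at almost all places and has algebraic Fourier coefficients. Let $r\ge1$ be an integer with $r+n\le\kappa_v$ for all $v$. Let $\xi$ be a Hecke character of finite order with $\xi_v(-1)=(-1)^{r+n}$ at all real places. Then, for large $S$,
$$L^S(r,\Phi\times\xi)\in\Qb\cdot\pi^{n|\kappa|+d(n+1)r}\langle\Phi,\Phi\rangle .$$
\end{theorem}

\subsection{The proof of Theorems~\ref{t:main} and~\ref{t:period}}
We first put a $\Qb$-structure on $S_k(G)[\sigma]$. Write $S_k(G)=\mathcal T\oplus\mathcal T^\perp$. If $f\in\mathcal T^\perp$, then every $\theta_\varphi(f)$ vanishes on $G'(\Af)$, and so is zero. On the other hand, let $j:\sigma\to S_k(G)$ be non-zero. By Proposition~\ref{p:rallis} and Definition~\ref{d:lift}, some $\theta_\varphi(jw)$ is non-zero. So $\sigma$ does not occur in $\mathcal T^\perp$. This shows that $\theta(\sigma)\neq0$ and that $S_k(G)[\sigma]\subset\mathcal T$.

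By Proposition~\ref{p:kernel}, the representation $\mathcal T_0$ over $\Qb$ has complexification $\mathcal T$. It is therefore admissible and semisimple. Because $\Qb$ is algebraically closed, its irreducible constituents stay irreducible over $\C$, and distinct ones stay distinct. Hence $\sigma$ has a model $\sigma_0=\otimes_v\sigma_{0,v}$ over $\Qb$, and there are maps $j_1,\dots,j_\mu:\sigma_0\to\mathcal T_0$ with
$$\mathcal T_0=j_1\sigma_0\oplus\dots\oplus j_\mu\sigma_0\oplus\mathcal T_1,\qquad \mathcal T_1\perp S_k(G)[\sigma].$$
In particular $S_k(G)[\sigma]$ is spanned by arithmetic forms.

Scale the local inner products as in Lemma~\ref{l:local}, and put $P_{ab}=P(j_a,j_b)$. The matrix $P$ is hermitian and invertible. By Lemma~\ref{l:local} and (D3), the unramified factors $L_v(r,\sigma\times\chi)$ lie in $\Qb^\times$. So the class of $\Lambda$ modulo $\Qb^\times$ does not depend on $S$, and we may enlarge $S$ freely.

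Call a pair $(w,\varphi)$ \emph{rational} if $w\in\sigma_0$ and $\varphi$ is $\Qb$-valued. For such a pair, Proposition~\ref{p:kernel} gives a finite expansion
$$\pi^{N/4}\theta_\varphi=\sum_{a,t}j_a(x_t)\otimes h_{a,t}\ +\ \big(\text{an element of }\mathcal T_1\otimes S_{k'}(G')\big),$$
with $x_t\in\sigma_0$ and with $h_{a,t}$ arithmetic. Pairing with $j_bw$, we get
\begin{equation}\label{e:lift}
\pi^{N/4}\theta_\varphi(j_bw)=\sum_aP_{ab}\,f'_a(w,\varphi),\qquad\text{where }\ f'_a(w,\varphi)=\sum_t(x_t,w)\,h_{a,t}.
\end{equation}
The forms $f'_a(w,\varphi)$ are arithmetic. As $P$ is invertible, they lie in $\theta(\sigma)$ and span it. This proves (i).

Take two rational pairs, and let $M$ be the matrix with entries
$$M_{ab}=\big\langle f'_a(w_1,\varphi_1),\ f'_b(w_2,\varphi_2)\big\rangle .$$
We compute the matrix with entries $\pi^{N/2}\langle\theta_{\varphi_1}(j_aw_1),\theta_{\varphi_2}(j_bw_2)\rangle$ in two ways. By~\eqref{e:lift} it is $P^tM\overline P=\overline PM\overline P$. By Proposition~\ref{p:rallis}, Lemma~\ref{l:local} and~\eqref{e:power}, it is $\alpha\Lambda\overline P$. Here $\alpha\in\Qb$ depends on the two pairs, but not on $a$ and $b$. Therefore
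\begin{equation}\label{e:gram}
M\,P^t=\alpha\Lambda\cdot I_\mu .
\end{equation}

Since $\theta(\sigma)\ne0$, there is a rational pair $(w,\varphi)$ for which some $f'_a(w,\varphi)$ is non-zero. We may assume that $(w,w)=1$. Take both pairs equal to this one. Then $M\neq0$, so $\alpha\ne0$. This proves (iii), with $f_a=j_aw$ and $f'_a=f'_a(w,\varphi)$.

Now let $\mu=1$, so that $P$ is a positive number. By Lemma~\ref{l:basic}, a non-zero arithmetic $f\in S_k(G)[\sigma]$ lies in $j_1\sigma_0$. Hence $\langle f,f\rangle\sim P$. By the same lemma, a non-zero arithmetic $f'\in\theta(\sigma)$ is a $\Qb$-combination of forms $f'_1(w,\varphi)$. So~\eqref{e:gram} gives $\langle f',f'\rangle\sim\Lambda/P$. This proves (ii), and with it Theorem~\ref{t:main}.

In the situation of Theorem~\ref{t:period}, we have $\ell=n+1$ and $r+n=n'$, and the $L$-functions of $\sigma$ and $\Phi$ agree outside a large $S$. Theorem~\ref{t:shimura} with $\xi=\chi$ gives $\Lambda\in\Qb\,\pi^{n|\kappa|}\langle\Phi,\Phi\rangle$. As $\Lambda\ne0$, Theorem~\ref{t:period} follows from Theorem~\ref{t:main}(ii). \qed

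\subsection{Forms of general type}
We finish by constructing $f$ and $f'$ from $\Phi$. This uses Ta\"ibi's multiplicity formula~\cite{ta}, and so depends on Arthur's classification and on the results that it assumes.

\begin{corollary}\label{c:exist}
Let $\Phi\neq0$ be as in Theorem~\ref{t:shimura}, and suppose that its transfer $\Pi$ to $\GL_{2n+1}(\A)$ is cuspidal. Divide the real places into non-empty sets $\Sigma^+$ and $\Sigma^-$, with $\#\Sigma^-$ even. Let $B$ be ramified exactly at $\Sigma^-$, and let $V$ be an admissible hermitian space of rank $n$. Then there are
\begin{enumerate}
\item an arithmetic holomorphic form $f$ on $G$ with the Hecke eigenvalues of $\Phi$ at almost all places,
\item a complementary skew-hermitian space $V'$ of rank $n+1$, and an arithmetic holomorphic form $f'$ on $G'$ in the theta lift of the representation generated by $f$,
\end{enumerate}
such that $\pi^{n|\kappa|}\langle\Phi,\Phi\rangle\sim\langle f,f\rangle\langle f',f'\rangle$.
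\end{corollary}
\begin{proof}
The representation $\Pi$ is self-dual and regular algebraic. It is therefore tempered at every place; see~\cite{ca} for the finite places. The group $G$ is split at all finite places and has discrete series at all real places, so~\cite{ta} applies. The global component group of the parameter $\Pi$ is trivial. Hence every member of the corresponding global packet of $G$ is automorphic, with multiplicity one.

At infinity this packet contains $D_k$, where $k_{v,i}=\kappa_v$ for $v\in\Sigma^+$ and $k_{v,i}=\kappa_v-n-1$ for $v\in\Sigma^-$. We obtain a tempered $\sigma$ that occurs once in $S_k(G)$ and has the Hecke eigenvalues of $\Phi$.

Choose $\chi$ with $\chi^2=1$ and $\chi_v(-1)=(-1)^{n+1}$ at all real places. Then $L^S(1,\Pi\times\chi)\ne0$ by Jacquet and Shalika~\cite{js}. By Proposition~\ref{p:small} with $r=1$, the representation $\sigma$ is liftable to a space $V'$ of rank $n+1$. Now apply Theorem~\ref{t:main}(i) and Theorem~\ref{t:period}.
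\end{proof}

\end{document}
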